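\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\ds}{\mathfrak{s}_2}

\begin{document}
\title[The parity theorem for lifts of Hecke groups]
{A short proof of the parity theorem for lifts of Hecke groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $q$, let $\Gamma_m(q)=C_{2m}*_{C_m}C_{qm}$ be the
$m$-th lift of the Hecke group $C_2*C_q$. Krattenthaler and M\"uller
found the parity of the total number of homomorphisms from the index
$n$ subgroups of $\Gamma_m(q)$ to a finite group $H$ of order prime to
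$m$. Their proof rests on three separate counting problems in the Hecke
group. We give a short, self-contained proof which replaces all three
by one linear recurrence, solved modulo~$2$ by direct substitution. The
method also settles the case where $m$ and $|H|$ are not coprime.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}
For finite groups, congruences satisfied by the number of subgroups of
a given size go back to Sylow and Frobenius. For infinite groups, the
model result is Stothers' theorem \cite{Stothers} on the modular group,
of which Godsil, Imrich, and Razen \cite{GIR} gave a second proof:
\begin{quote}
(I) \textit{$\mathrm{PSL}_2(\Z)\cong C_2*C_3$ has an odd number of
subgroups of index $n$ exactly when $n+3$ or $n+6$ is a power of~$2$.}
\end{quote}
M\"uller \cite{MuHecke} extended this to Hecke groups:
\begin{quote}
(II) \textit{for an odd prime $q$, the group $C_2*C_q$ has an odd number
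of subgroups of index $n$ exactly when $n$ or $n/2$ equals
$1+2(q-1)\eta$ for an integer $\eta\ge0$ with
$\binom{(q-1)\eta+1}{\eta}$ odd.}
\end{quote}
Building on (II), Krattenthaler and M\"uller \cite{KM} treated a family
of central extensions of these groups, counting each subgroup together
with its homomorphisms to a fixed finite group. For some individual
groups of the family, ordinary subgroup numbers were later determined
modulo higher powers of~$2$ by means of Riccati equations and computer
algebra \cite{KKM}. We know of no second proof of the general theorem
of \cite{KM}. The aim of this note is to give a short one, which proves
(I) and (II) along the way.

\subsection{}
Fix an odd prime $q$ and a finite group $H$. For $m\ge1$, put
\[
\Gamma_m=\Gamma_m(q)=\big\langle x,y\,\big|\,x^{2m}=y^{qm}=1,\
x^2=y^q\big\rangle,\qquad \zeta=x^2=y^q.
\]
The element $\zeta$ is central. It has order $m$, as the homomorphism
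$x\mapsto q$, $y\mapsto2$ to $\Z/2qm\Z$ shows. The \emph{generalized
subgroup number} $s^H_{\Gamma_m}(n)$ counts the pairs
$(\Delta,\varphi)$, where $\Delta$ is a subgroup of index $n$ in
$\Gamma_m$ and $\varphi\in\Hom(\Delta,H)$. As in \cite{KM}, we write
$s^H_{\Gamma_m}(1,n)$ for the number of these pairs with
$\Delta\cap\gen\zeta=1$.

Let $T(z)\in\Z[[z]]$ be the unique power series satisfying
\begin{equation}\label{eq:T}
T=z+z^qT^{q-1}.
\end{equation}
The main theorem of \cite{KM}, which is Theorem~\ref{thm:main} in
Section~\ref{sec:main}, amounts to the two statements
\begin{gather}
s^H_{\Gamma_m}(n)=\sum_{d\mid m}s^H_{\Gamma_d}(1,n)
\qquad\text{if }\gcd(m,|H|)=1,\label{eq:sum}\\
\sum_{n\ge1}s^H_{\Gamma_d}(1,n)z^n\equiv
\begin{cases}
T(z^{2d})+d\,|H|\,T(z^d),&q\nmid d,\\
0,&q\mid d,
\end{cases}
\pmod 2.\label{eq:gf}
\end{gather}

In \cite{KM}, the Kurosh subgroup theorem and group cohomology reduce
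the problem to three parity questions about $C_2*C_q$. The first is
answered by quoting (II). The second requires M\"obius inversion on set
partitions, $2$-adic estimates for involution numbers and, for $q=3$,
formulae from \cite{Stothers}. The third requires a system of $q-1$
differential equations and the evaluation of its determinant and minors
modulo~$2$.

None of this is used below. In Section~\ref{sec:red}, we merge
$\gen\zeta$ and $H$ into a single finite group $K$, and identify the
pairs $(\Delta,\varphi)$ with coset diagrams on which $K$ acts freely.
In Section~\ref{sec:rec}, we take these diagrams apart one edge at a
time and obtain a linear recurrence, in which $K$ appears only through
three integers. Section~\ref{sec:par} solves the recurrence modulo~$2$.
Section~\ref{sec:main} reads off the theorem. The only outside results
needed are Lagrange inversion and Legendre's formula, which give the
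parity of the coefficients of $T$. As a supplement,
Proposition~\ref{prop:general} removes the hypothesis $\gcd(m,|H|)=1$.

Several ingredients have precedents. Removing a root edge is Tutte's
method for counting maps \cite{Tutte}, carried over to arbitrary genus
by Walsh and Lehman \cite{WL}. For $q=3$ and trivial $K$, the case
distinction in the proof of Proposition~\ref{prop:rec} is the one by
which Vidal \cite[Sec.~3]{Vidal} lists the subgroups of the modular
group. Encoding homomorphisms to $H$ by free $H$-sets is a form of the
link with wreath products studied in \cite{MuRep}. The sorting of
subgroups in Lemma~\ref{lem:sum} and the coefficient extraction in
Section~\ref{sec:main} follow \cite{KM}. What this note adds is the
uniform treatment of $\zeta$ and $H$, and the closed solution
\eqref{eq:sol} of the recurrence modulo~$2$.

\section{Reduction to coset diagrams}\label{sec:red}

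\begin{lemma}\label{lem:sum}
Equation \eqref{eq:sum} holds.
\end{lemma}

\begin{proof}
Every $\Delta\le\Gamma_m$ meets $\gen\zeta$ in $\gen{\zeta^d}$ for a
unique divisor $d$ of $m$. For given $d$, the map
$\Delta\mapsto\Delta/\gen{\zeta^d}$ is an index-preserving bijection
from these subgroups onto the subgroups of
$\Gamma_m/\gen{\zeta^d}=\Gamma_d$ which meet $\gen\zeta$ trivially.
Since $\gcd(m,|H|)=1$, every homomorphism $\Delta\to H$ kills $\zeta^d$.
\end{proof}

Let $K$ be a finite group and $c$ a central element of $K$. A
\emph{diagram} for $(K,c)$ is a finite set with a free left $K$-action,
a base point, and two permutations $x,y$ which commute with $K$ and
satisfy $x^2=y^q=c$, such that $K$, $x$, and $y$ together act
transitively. Its \emph{size} is the number of $K$-orbits. Let
$S_{K,c}(z)$ be the generating function, by size, for diagrams up to
isomorphism. For trivial $K$, these are the usual coset diagrams of
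$C_2*C_q$.

\begin{lemma}\label{lem:diag}
Let $K=\gen\zeta\times H\le\Gamma_d\times H$ and $c=(\zeta,1)$. Then
\[
\sum_{n\ge1}s^H_{\Gamma_d}(1,n)z^n=S_{K,c}(z^d).
\]
\end{lemma}

\begin{proof}
Put $G=\Gamma_d\times H$. Passing to the graph
$D=\{(\delta,\varphi(\delta)):\delta\in\Delta\}$ identifies the pairs
$(\Delta,\varphi)$ with the subgroups $D\le G$ such that $D\cap H=1$.
The pairs counted by $s^H_{\Gamma_d}(1,n)$ become the subgroups $D$ of
index $n|H|$ with $D\cap K=1$.

Subgroups $D$ correspond bijectively to isomorphism classes of
transitive $G$-sets $G/D$ with a base point. Since $K$ is normal, the
condition $D\cap K=1$ says that $K$ acts freely on $G/D$, and the number
of $K$-orbits is then $n|H|/|K|=n/d$. Finally, by the presentation of
$\Gamma_d$, a $G$-action is the same as a $K$-action together with
permutations $x,y$ which commute with $K$ and satisfy $x^2=y^q=c$.
\end{proof}

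\section{Counting coset diagrams via a recurrence}\label{sec:rec}

In this section and the next, $(K,c)$ is arbitrary, and
\[
h=|K|,\qquad a=\big|\{g\in K:g^2=c\}\big|,\qquad
b=\big|\{g\in K:g^q=c\}\big|.
\]

We first describe how $y$ can act near a point $p$ of a free $K$-set,
given that it commutes with $K$ and satisfies $y^q=c$. As $y^q$ maps
each $K$-orbit to itself and $q$ is prime, there are two possibilities.
\begin{enumerate}
\item[(a)] We have $yp=gp$ for a unique $g\in K$. Then $y(g'p)=g'gp$ for
all $g'\in K$, and the relation $y^q=c$ holds on $Kp$ if and only if
$g^q=c$. Thus there are $b$ choices for $y$ on $Kp$.
\item[(b)] The points $p,yp,\dots,y^{q-1}p$ lie in $q$ different orbits,
and $y$ sends the last one to $cp$. Conversely, any sequence of $q$
points in different orbits arises in this way from exactly one $y$ on
the union of these orbits.
\end{enumerate}
The same holds for $x$, with $2$ and $a$ in place of $q$ and $b$.

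We now allow $y$ to be undefined on some orbits. For $k\ge0$, a
\emph{$k$-diagram} is a finite free $K$-set
\[
X=Kr_1\sqcup\dots\sqcup Kr_k\sqcup Y
\]
with an ordered list of \emph{roots} $r_1,\dots,r_k$, a permutation $x$
of $X$ with $x^2=c$, and a permutation $y$ of $Y$ with $y^q=c$, both
commuting with $K$. We require it to be \emph{accessible}: the only
subset of $X$ which contains the roots and is closed under $K$, $x$, and
(where defined) $y$ is $X$ itself. Its \emph{size} is the number of
$K$-orbits in $Y$. Let $F_k=F_k(z)$ be the generating function, by size,
for $k$-diagrams up to isomorphisms respecting the list of roots. The
only $0$-diagram is empty, so $F_0=1$. We set $F_{-1}=0$.

\begin{proposition}\label{prop:rec}
We have
\begin{equation}\label{eq:S}
S_{K,c}=bzF_1+z^qF_q
\end{equation}
and, for $k\ge1$,
\begin{equation}\label{eq:rec}
F_k=aF_{k-1}+(k-1)hF_{k-2}+bzF_{k-1}+z^qF_{k+q-2}.
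\end{equation}
\end{proposition}

\begin{proof}
Take a diagram with base point $p$. In case (a), forget $y$ on $Kp$ and
make $p$ the only root. In case (b), forget $y$ on the orbits of
$p,yp,\dots,y^{q-1}p$ and make these points the roots. The size drops by
$1$ or by $q$, respectively, and transitivity turns into accessibility.
Every $1$-diagram arises in $b$ ways and every $q$-diagram in one way.
This gives \eqref{eq:S}.

Next, take a $k$-diagram, put $p=xr_k$, and delete the $x$-invariant set
$E=Kr_k\cup Kp$. Exactly one of the following occurs.
\begin{enumerate}
\item[(i)] $p\in Kr_k$. There are $a$ choices for $x$ on $E$, and a
$(k-1)$-diagram of the same size remains.
\item[(ii)] $p=gr_j$ with $j<k$ and $g\in K$. There are $(k-1)h$ choices
for $(j,g)$, and a $(k-2)$-diagram of the same size remains.
\item[(iii)] $p\in Y$ and $yp\in Kp$. There are $b$ choices for $y$ on
$Kp$, and a $(k-1)$-diagram remains, with size smaller by $1$.
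\item[(iv)] $p\in Y$ and $yp\notin Kp$. Append $yp,\dots,y^{q-1}p$ to
the list of remaining roots and forget $y$ on their orbits. A
$(k+q-2)$-diagram remains, with size smaller by $q$.
\end{enumerate}
In each case, (a) and (b) show that $E$ can be put back in exactly one
way, up to isomorphism, once the stated choice is made. Moreover, the
closed subsets containing the old roots are precisely the sets $Z\cup E$,
where $Z$ is a closed subset of the remainder containing the new list of
roots. So accessibility is preserved in both directions, and the four
cases contribute the four terms of \eqref{eq:rec}.
\end{proof}

\begin{remark}
For $q=3$, $K=H$, and $c=1$, Proposition~\ref{prop:rec} yields
\[
S_{H,1}=abz+b^2z^2+a(a^2+3h)z^3+4b(a^2+h)z^4+5ab^2z^5+\cdots,
\]
in agreement with the values found in \cite[Sec.~5.4]{KM}.
\end{remark}

\section{The parity of the number of coset diagrams}\label{sec:par}

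\begin{proposition}\label{prop:par}
For every finite group $K$ and every central element $c$ of $K$,
\[
S_{K,c}(z)\equiv b\,\big(T(z^2)+h\,T(z)\big)\pmod 2.
\]
\end{proposition}

\begin{proof}
The map $g\mapsto cg^{-1}$ is an involution of the set $K$ whose fixed
points are the square roots of $c$. Hence $a\equiv h\pmod 2$.

From now on we compute in $\mathbb F_2[[z]]$. Put $t=bT$. Since $b$ is
$0$ or $1$ in $\mathbb F_2$, Equation~\eqref{eq:T} gives
$t=bz+z^qt^{q-1}$. We claim that $F_k=P_k$ for all $k\ge0$, where
\begin{equation}\label{eq:sol}
P_{2j}=t^{2j},\qquad P_{2j+1}=t^{2j}(t+h)\qquad(j\ge0).
\end{equation}
Together with $F_0=1$, the recurrence \eqref{eq:rec} determines the
coefficient of $z^n$ in $F_k$, by induction on $n$ and, for fixed $n$,
on $k$. As $P_0=1$, it suffices to check that the $P_k$ (with
$P_{-1}=0$) satisfy \eqref{eq:rec}. Because $q-1$ is even, we have
$P_{k+q-2}=t^{q-1}P_{k-1}$. The last two terms of \eqref{eq:rec}
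therefore add up to $tP_{k-1}$, and its right-hand side becomes
\[
(t+h)P_{k-1}+(k-1)hP_{k-2}.
\]
For odd $k$, this is $(t+h)t^{k-1}=P_k$. For even $k$, it is
$t^{k-2}\big((t+h)^2+h\big)=t^k=P_k$. The claim follows, and
\eqref{eq:S} gives
\[
S_{K,c}=(bz+z^qt^{q-1})(t+h)=t^2+ht=b\,\big(T(z^2)+h\,T(z)\big).
\qedhere
\]
\end{proof}

\section{The main result}\label{sec:main}

Let $\ds(N)$ be the number of ones in the binary expansion of $N$, and
let $\mathcal A_q$ be the set of all numbers $1+2(q-1)\eta$, where
$\eta\ge0$ is an integer satisfying
\begin{equation}\label{eq:digits}
\ds\big((q-1)\eta+1\big)=\ds(\eta)+\ds\big((q-2)\eta+1\big).
\end{equation}

\begin{theorem}[Krattenthaler and M\"uller {\cite[Sec.~6]{KM}}]
\label{thm:main}
Let $q$ be an odd prime, let $m,n\ge1$, and let $H$ be a finite group of
order prime to $m$. Then
\[
s^H_{\Gamma_m(q)}(n)=\sum_{d\mid m}s^H_{\Gamma_d(q)}(1,n),
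\]
and the summand indexed by $d$ is odd precisely in the following two
cases:
\begin{enumerate}
\item[(i)] $q\nmid d$ and $n/(2d)\in\mathcal A_q$;
\item[(ii)] $q\nmid d$, both $d$ and $|H|$ are odd, and
$n/d\in\mathcal A_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The identity is Lemma~\ref{lem:sum}. For the pair $(K,c)$ of
Lemma~\ref{lem:diag}, we have $h=d\,|H|$ and
\[
b=\big|\{j\in\Z/d\Z:qj=1\}\big|\cdot\big|\{g\in H:g^q=1\}\big|.
\]
The first factor is $1$ if $q\nmid d$, and $0$ otherwise. The second is
odd, since inversion pairs off the solutions $g\ne1$. Hence
Lemma~\ref{lem:diag} and Proposition~\ref{prop:par} give \eqref{eq:gf}.

It remains to find the odd coefficients of $T$. By \eqref{eq:T}, we have
$T=z\big(1+W(z^{2(q-1)})\big)$, where $W=W(v)$ is defined by
$W=v(1+W)^{q-1}$. Lagrange inversion \cite[Theorem~5.4.2]{Stanley}
states that $W=v\phi(W)$ with $\phi(0)\neq0$ implies
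$[v^\eta]W=\eta^{-1}[w^{\eta-1}]\phi(w)^\eta$ for $\eta\ge1$. Here this
coefficient is $\eta^{-1}\binom{(q-1)\eta}{\eta-1}$, so that
\[
T(z)=\sum_{\eta\ge0}\frac1{(q-1)\eta+1}\binom{(q-1)\eta+1}{\eta}
z^{1+2(q-1)\eta}.
\]
The denominator is odd. By Legendre's formula, the exponent of $2$ in
$N!$ is $N-\ds(N)$, so the binomial coefficient is odd exactly when
\eqref{eq:digits} holds. Thus
$T(z)\equiv\sum_{\ell\in\mathcal A_q}z^\ell\pmod2$. All elements of
$\mathcal A_q$ are odd, so $T(z^{2d})$ and $T(z^d)$ have no monomial in
common. These two terms of \eqref{eq:gf} give (i) and (ii),
respectively.
\end{proof}

Statement (II) is the case $m=|H|=1$. For Fermat primes, the theorem
takes the following explicit form, also given in \cite{KM}, which
contains (I).

\begin{corollary}
If $q$ is a Fermat prime, then Theorem~{\rm\ref{thm:main}} holds with
\[
\mathcal A_q=\Big\{\frac{2(q-1)^\sigma-q}{q-2}:\sigma\ge1\Big\}.
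\]
\end{corollary}

\begin{proof}
Let $q-1=2^\lambda$. The left-hand side of \eqref{eq:digits} is
$\ds(\eta)+1$, so \eqref{eq:digits} says that
$(2^\lambda-1)\eta=2^\tau-1$ for some $\tau\ge0$. This has an integer
solution $\eta$ exactly when $\tau=\lambda(\sigma-1)$ for some
$\sigma\ge1$, and $1+2(q-1)\eta$ then has the stated value.
\end{proof}

We close with an extension, which plays no part in the proof above.
Since Proposition~\ref{prop:par} applies to every pair $(K,c)$, the
coprimality hypothesis can be dropped.

\begin{proposition}\label{prop:general}
For every $m\ge1$ and every finite group $H$,
\[
\sum_{n\ge1}s^H_{\Gamma_m(q)}(n)z^n\equiv
\sum_d\big(T(z^{2d})+d\,|H|\,T(z^d)\big)\pmod2,
\]
where $d$ runs over the divisors of $m$ for which $q\nmid d$ and
$\gcd(m/d,|H|)$ is odd.
\end{proposition}

\begin{proof}
Sort the pairs $(\Delta,\varphi)$ by the divisor $d$ of $m$ with
$\Delta\cap\gen\zeta=\gen{\zeta^d}$ and by the element
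$u=\varphi(\zeta^d)$, which satisfies $u^{m/d}=1$. Fix $d$ and $u$. Since
$\zeta$ is central, $\varphi$ takes values in the centralizer
$C=C_H(u)$. The group $L=\gen{(\zeta^d,u)}$ is central of order $m/d$ in
$\Gamma_m\times C$, and $L\cap C=1$. The graphs of our pairs are exactly
the subgroups of $\Gamma_m\times C$ which meet $\gen\zeta\times C$ in
$L$. Put
\[
G=(\Gamma_m\times C)/L,\qquad K=(\gen\zeta\times C)/L,\qquad
c=(\zeta,1)L,
\]
so that $|K|=d\,|C|$. The proof of Lemma~\ref{lem:diag}, with $C$ in
place of $H$, shows that these pairs have generating function
$S_{K,c}(z^d)$.

Regard $C$ as a subgroup of $K$. Then $c^d=u^{-1}$, and $K/C$ is cyclic
of order $d$, generated by the image of $c$. If $q\mid d$, it follows
that $b=0$. Otherwise, choose integers $j,e$, independently of $u$, with
$qj=1+de$. The $q$-th roots of $c$ are then the elements $c^jg$ with
$g\in C$ and $g^q=u^e$. By Proposition~\ref{prop:par}, the total
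contribution of $d$ is congruent to
\[
\sum_{(u,g)}\big(T(z^{2d})+d\,|C_H(u)|\,T(z^d)\big),
\]
summed over the commuting pairs in $H$ with $u^{m/d}=1$ and $g^q=u^e$.

The involution $(u,g)\mapsto(u^{-1},g^{-1})$ preserves the summand, so
only its fixed points matter. These are the pairs $(u,u^e)$ with
$u^2=u^{m/d}=1$. If $\gcd(m/d,|H|)$ is odd, only $u=1$ occurs, and we
obtain the stated term. Otherwise $u$ runs over all solutions of $u^2=1$
in a group of even order. Their number is even, and each has a
centralizer of even order, so the sum vanishes modulo~$2$.
\end{proof}

\end{document}
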